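\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Least Entropy and Entanglement Cost of Spin Multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The states of two spins $l$ and $s$ split into multiplets of total spin $j$. For $l\ge Cs^{22}$, where $C$ is an absolute constant, we find the least entropy of a subsystem in every multiplet and prove that it is additive with an arbitrary second system.

This gives the exact entanglement cost of the invariant state of each multiplet and the exact classical capacity of the associated channels, including the Landau--Streater channel of large spin.
\end{abstract}

\section*{Introduction}

Symmetry alone can force a system to be entangled. Usenko \cite{U} sorted the states of two spins $l\ge s$ by total spin $j$. He argued that almost every multiplet contains only entangled states, with an excess of subsystem entropy as the indicator. Two quantitative questions follow. What is the least entropy in a multiplet? Can it be lowered by treating many copies jointly, as is possible for general subspaces \cite{H}?

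The least entropy is zero for $j=l+s$. Lieb and Solovej found it for $j=l-s$ \cite{LS}. It is also known for $s=1/2$ \cite{MC,AN}, for the $U(d)$ analogue of that case \cite{R}, and for $s=1$ \cite{FK}. Aschieri, Ruba and Solovej \cite{ARS} discuss the general problem and study the limit in which $j$ is fixed and both spins grow.

Additivity is known for entanglement-breaking subspaces \cite{VDC}, which include $j=l-s$. Recent results cover a qubit subsystem \cite{AF}, subspaces of dimension two or of Schmidt rank at most two \cite{ZW}, channels covariant under all diagonal unitaries \cite{Wu}, and channels exponentially close to reversible ones \cite{ZF}. These classes do not contain the intermediate multiplets $l-s<j<l+s$ with large $l$.

Here both questions are answered for all multiplets once $l\ge Cs^{22}$. For each $s$ this leaves out only finitely many $l$. To our knowledge, for the intermediate multiplets the least entropy is new when $s\ge3/2$, and additivity is new already when $s=1$. The exponent is not optimized and $C$ is not computed. Section 3 shows that some restriction on the spins is necessary.

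Several tools come from earlier work. These are the dual form of the entanglement of formation \cite{AB}, the bound by classical correlations \cite{Y}, and the dependence of entropy on principal minors \cite{MJ}. Complex-analytic maximum principles were applied to additivity in \cite{Wu}. Gour and Friedland \cite{GF} proved additivity for nondegenerate local minima. Our minima are degenerate, and we need a neighbourhood whose size does not depend on the second system.

\section{Entanglement of Multiplets}

\subsection{States of the composite system}

Let $A$ carry spin $l$ and $B$ carry spin $s\le l$, with spin operators $\vec L$, $\vec S$ and $\vec J=\vec L+\vec S$. Let $W_j\subset A\otimes B$ be the multiplet of spin $j$. Put
\[
a=2l,\quad b=2s,\quad m=2j,\quad k=l+s-j,\quad q=b-k .
\]
The vector $\ket{i,u}$ has $L_z=l-i$ and $S_z=s-u$. We call $i$ and $u$ the \emph{levels} of $A$ and $B$. The standard basis of $W_j$ is
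\[
K_n=\ket{j,j-n}=\sum_u c_{n,u}\ket{n+k-u,u},\qquad 0\le n\le m,
\]
where $c_{n,u}$ are Clebsch--Gordan coefficients.

The equation $J_+K_0=0$ gives $K_0=\sum_{i=0}^k(-1)^i\sqrt{p_i}\ket{i,k-i}$, where $\sum p_i=1$ and
\begin{equation}\label{p}
\ell_i\,p_i=\ell'_i\,p_{i-1},\qquad
\ell_i=i(a-i+1),\quad \ell'_i=(k-i+1)(q+i).
\end{equation}
Rotations of $K_0$, with any phase, are called \emph{coherent}. Their subsystem entropy is
\begin{equation}\label{h}
h=-\sum_{i=0}^k p_i\ln p_i,\qquad
p_i\propto\frac{(a-i)!\,(q+i)!}{i!\,(k-i)!}.
\end{equation}

\subsection{Least entanglement}

All spaces are finite dimensional. We write $S$ for the von Neumann entropy and $D$ for the relative entropy. The entanglement of formation $E_F$ is the least average subsystem entropy over decompositions of a state into pure states.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $l\ge Cs^{22}$ and $l-s<j<l+s$. For any systems $R,T$ and any state of $ARBT$ whose $AB$ marginal is supported in $W_j$,
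\begin{equation}\label{main}
E_F(AR:BT)\ \ge\ h+E_F(R:T).
\end{equation}
In particular, each unit vector of $W_j$ has subsystem entropy at least $h$. The value $h$ is attained exactly by the coherent vectors.
\end{theorem}

The proof occupies Sections 1.3 and 2. Inequality (\ref{main}) also holds for $j=l\pm s$ by known results, as recalled in Section 2.2. The next two consequences therefore hold for every $j$ when $l\ge Cs^{22}$.

\subsubsection{Entanglement cost}

The entanglement cost is $E_C(\rho)=\lim_N E_F(\rho^{\otimes N})/N$ \cite{HHT}. Iterating (\ref{main}) gives $E_C(\rho)\ge h$ for every state on $W_j$. A mixture of coherent vectors has $E_C\le E_F\le h$. The normalized projector on $W_j$ is such a mixture by Schur's lemma. Hence

\emph{every mixture of coherent vectors, including the invariant state of the multiplet, has $E_C=E_F=h$.}

For $j\ge l$ neither subsystem of the invariant state has more entropy than the whole. The criterion of \cite{U} then detects nothing, although the cost is $h$.

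\subsubsection{Classical capacity}

Including $W_j$ in $A\otimes B$ and keeping one factor defines two channels $\Phi_A$ and $\Phi_B$. Let $\Phi$ be either one, with output dimension $d$.

The Holevo information $\chi$ of a channel is the maximum over inputs of the output entropy minus $E_F$ between output and environment \cite{MSW}. Subadditivity of entropy and (\ref{main}) give
\[
\chi(\Phi\otimes\Psi)\le\ln d-h+\chi(\Psi)
\]
for every channel $\Psi$. The uniform ensemble of coherent vectors gives $\chi(\Phi)\ge\ln d-h$. The classical capacity is $\lim_N\chi(\Phi^{\otimes N})/N$, so

\emph{$\chi(\Phi\otimes\Psi)=\chi(\Phi)+\chi(\Psi)$ for every $\Psi$, and the classical capacities of $\Phi_A$ and $\Phi_B$ are $\ln(2l+1)-h$ and $\ln(2s+1)-h$.}

\subsection{Clebsch--Gordan coefficients}

In the proof we have $k,q\ge1$, so $b\ge2$. By the choice of $C$ we may assume that $b\le a^{1/22}$ and that $a$ exceeds any given absolute constant. All $O$ and $o$ symbols are uniform under these assumptions and do not depend on $R,T$. Put
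\[
\varepsilon=2b^2/a,\qquad n_1=a^{2/3},\qquad \eta=a^{-5b}.
\]
By (\ref{p}), $1/a\le p_i/p_{i-1}\le\varepsilon$ and $p_1/p_0\ge b/a$. Therefore
\begin{equation}\label{pb}
p_0\ge1-\varepsilon,\quad \tfrac12a^{-i}\le p_i\le\varepsilon^i,\quad
p_1\ge\frac b{2a},\quad h\le p_1\Big(\ln\frac1{p_1}+2\Big).
\end{equation}

\subsubsection{Low levels}

Write $\kappa_i(n)=c_{n,k-i}$ for $0\le i\le k$. We show that for $0\le n\le2n_1$,
\begin{equation}\label{low}
\kappa_i(n)=\kappa_i(0)\binom{n+i}{i}^{1/2}+O\big((2\varepsilon n)^{1+i/2}\big).
\end{equation}
This is trivial for $n=0$. For $n\ge1$ expand
\[
K_n=[n!\,(m)_n]^{-1/2}(L_-+S_-)^nK_0,
\]
where $(m)_n$ is the falling factorial. The term with $\mu$ factors $S_-$ contributes to $\kappa_i(n)$ through the component $i'=i+\mu$ of $K_0$. The contribution is
\[
\kappa_{i'}(0)\binom n\mu
\left[\frac{(i'+n-\mu)!}{i'!\,n!}\,\frac{(a-i')_{n-\mu}}{(m)_n}\right]^{1/2}
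\big\|S_-^\mu\ket{k-i'}\big\| .
\]
For $\mu=0$ this is the main term of (\ref{low}) times $1+O(bn/a)$. For $\mu\ge1$ the ratio of falling factorials is at most $2(2/a)^\mu$, and $\|S_-\|\le b$. The modulus is then at most $\sqrt2\,[\varepsilon(n+1)]^{\mu+i/2}$. Summing over $\mu$ proves (\ref{low}). In particular,
\begin{equation}\label{k01}
\kappa_0(n)^2=p_0+O(\varepsilon n),\qquad
\kappa_1(n)^2=p_1(n+1)+O(\varepsilon^2n^2).
\end{equation}

\subsubsection{Weight outside the coherent support}

Let $\Pi$ project $B$ on the levels $u\le k$. The standard product formulas for extreme coefficients \cite{VMK} are
\[
c_{n,k+n}^2=p_0\binom{k+n}{n}\frac{(q)_n}{(m)_n}\qquad(n\le q),
\]
\[
c_{n,b}^2=\frac{(m+1)\,b!\,(a-k)!}{(a+q+1)!}\binom nq\binom{m-n+k}{k}\qquad(n\ge q).
\]
Both are at least $(2a)^{-b-1}$. Hence
\begin{equation}\label{leak}
\|(1-\Pi)K_n\|^2\ge a^{-2b}\qquad(1\le n\le m).
\end{equation}

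\subsubsection{A sum rule}

Define
\[
\varphi(x,y)=\frac{x\ln x-y\ln y}{x-y}
=1+\int_0^1\ln\big(\tau x+(1-\tau)y\big)\,d\tau .
\]
This function increases in both arguments, and $\varphi(x,0)=\ln x$. Put $Q_u=p_{k-u}$ for $u\le k$ and $Q_u=\eta$ for $u>k$. Set
\[
\gamma(i,u)=\begin{cases}
-\ln Q_u,& i>k,\\
-\ln p_i,& i\le k<u,\\
-\varphi(p_i,Q_u),& i,u\le k,
\end{cases}
\qquad
\Gamma_n=\sum_u c_{n,u}^2\,\gamma(n+k-u,u).
\]
We prove that
\begin{equation}\label{Gam}
\Gamma_1=h,\qquad \Gamma_n\ge h+p_1\quad(2\le n\le m).
\end{equation}

Put $p_{-1}=p_{k+1}=0$. By (\ref{p}), the weight of $K_1=J_-K_0/\sqrt m$ on $\ket{i,k+1-i}$ is
\begin{equation}\label{K1}
\frac1m\Big(\sqrt{\ell_ip_{i-1}}-\sqrt{\ell_i'p_i}\Big)^2
=\frac1m(\ell_i-\ell_i')(p_{i-1}-p_i),\qquad 0\le i\le k+1 .
\end{equation}
The corresponding $\gamma$ equals $-\varphi(p_i,p_{i-1})$. Since $\ell_i-\ell_i'=im-(k+1)q$, summation by parts gives $\Gamma_1=h$. For later use, the two weights with $i=0$ and $i=k+1$ are both at least
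\[
\nu=a^{-b}/4 .
\]

Now let $n\ge2$. Every entry of $K_n$ with $i,u\le k$ has $i\ge2$. So all entries satisfy $\gamma\ge-\varphi(\varepsilon^2,1)=-o(p_1)$. Entries with $i\ne0$ and $u\ne k$ satisfy $\gamma\ge\ln(1/p_1)-1$. Entries with $i,u>k$ satisfy $\gamma\ge10\ln a$. By (\ref{pb}) it suffices to find weight $2p_1$ on entries of the first kind, or weight $p_1/2$ on entries of the second kind.
\begin{enumerate}
\item Let $n\le n_1$. The level $u=k-1$ has weight at least $2p_1$ by (\ref{k01}).

\item Let $n_1<n<m-n_1$. The operator $\vec J^{\,2}-j(j+1)$ annihilates $K_n$ and has norm at most $2ab$. Its element between $\ket{n,k}$ and $\ket{n-1,k+1}$ has square $n(a-n+1)(k+1)q\ge an_1/4$. Thus
\[
c_{n,k}^2\,an_1/4\le4a^2b^2(1-c_{n,k}^2).
\]
It follows that $1-c_{n,k}^2\ge n_1/(32ab^2)\ge2p_1$. No entry has $i=0$.

\item Let $n\ge m-n_1$. All entries have $i>k$. A rotation through $\pi$ gives $c_{n,u}^2=c_{m-n,b-u}^2$, so (\ref{k01}) applies. If $q\ne k$, the level $u=q$ has weight at least $1/2$. If $q=k$, the level $u=k+1$ has weight at least $p_1/2$.
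\end{enumerate}
This proves (\ref{Gam}).

\section{Entropy}

\subsection{Excess of entropy}

For a positive operator $\omega$ put $H(\omega)=\Tr\omega\cdot S(\omega/\Tr\omega)$, with $H(0)=0$. This function is homogeneous and concave, hence superadditive.

For a vector $X$, let $\alpha(X)$ and $\beta(X)$ be its reduced operators on $AR$ and $BT$. Put $E(X)=H(\alpha(X))=H(\beta(X))$. We use the same notation when $A$ or $B$ is absent.

Since $E_F$ is convex and continuous, it is the supremum of its affine minorants. Fix a Hermitian operator $\Theta$ on $R\otimes T$ such that the \emph{excess}
\[
F(X)=E(X)-\bra X\Theta\ket X
\]
is nonnegative on $R\otimes T$. For pure states, (\ref{main}) follows if $F\ge h$ on the unit vectors of $W_j\otimes R\otimes T$ for every such $\Theta$. Mixed states then follow by convexity of $E_F(R:T)$.

Write such a vector as $X=\sum_nK_n\otimes X_n$. Its marginal on $W_j$ has entries $\rho_{nn'}=\langle X_{n'}|X_n\rangle$. We shall prove the following statement.

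\medskip
\noindent$(*)$ \emph{If $X$ minimizes $F$ on the unit sphere of $W_j\otimes R\otimes T$ and $F(X)\le h$, then $X=K_0\otimes X_0$ after a rotation.}
\medskip

Such a vector has $F(X)=h+F(X_0)\ge h$, so $(*)$ proves (\ref{main}). With trivial $R,T$ and $\Theta=0$ it also gives the case of equality in the theorem.

Sections 2.3--2.5 show that the minimizer is very close to the stated form. Section 2.6 removes the remaining difference.

\subsection{Measurement of a subsystem}

By superadditivity of $H$, a measurement on $A$ or on $B$ does not increase the total excess of the resulting vectors. Measuring both in a basis shows that $F\ge0$ on all of $A\otimes B\otimes R\otimes T$.

When $A$ is measured, the decrease of $F$ equals the Holevo quantity of the conditional states of $BT$. This quantity does not grow when $T$ is discarded. So, if the outcome $z$ leaves the unnormalized vector $X^z$ with marginal $\omega_z$ on $B$, then
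\begin{equation}\label{meas}
F(X)\ge\int F(X^z)\,dz+H(\omega)-\int H(\omega_z)\,dz,
\qquad\omega=\int\omega_z\,dz .
\end{equation}

This also explains the two extreme multiplets. For $j=l+s$ we have $h=0\le F$. For $j=l-s$, measuring $A$ in spin coherent states leaves $B$ pure. Then $F\ge S(\omega)$, and $S(\omega)\ge h$ is the theorem of \cite{LS}.

We need one upper bound on entropy. Let $v\in B$ be a unit vector and $0<x\le1/2$. Nonnegativity of the relative entropy to $(1-x)vv^\dagger+(x/b)(1-vv^\dagger)$ gives
\begin{equation}\label{fano}
H(\omega)\le2x\Tr\omega+\ln(b/x)\,\Tr(1-vv^\dagger)\omega .
\end{equation}

\subsection{Choice of the axis}

Let $X$ be as in $(*)$. Measure $A$ in spin coherent states, labelled by directions $z$ with normalized measure $dz$. Let $\mathcal Q(z)$ be the value of $\rho_{00}$ for the axis $z$, so that $(m+1)\int\mathcal Q\,dz=1$. Let $e_z\in B$ be the vector of level $k$ for that axis.

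Only $K_0$ contains $\ket{0,k}$, so
\[
\bra{e_z}\omega_z\ket{e_z}=(a+1)p_0\mathcal Q(z).
\]
The integral of this weight is at least $1-2\varepsilon$. Use (\ref{meas}), then (\ref{fano}) with $x=\varepsilon$, and the bound $F(X)\le h=O(\varepsilon\ln a)$. They give $S(\omega)=O(\varepsilon\ln a)$. The leading eigenvector $v$ of $\omega$ therefore has eigenvalue $1-O(\varepsilon\ln a)$.

Put $d(z)=1-|\langle v|e_z\rangle|^2$. The triangle inequality gives
\[
(a+1)p_0\mathcal Q(z)\,d(z)\le
2\|(1-vv^\dagger)X^z\|^2+2\|(1-e_ze_z^\dagger)X^z\|^2 .
\]
Hence $(m+1)\int\mathcal Q\,d\,dz=O(\varepsilon\ln a)$. By Markov's inequality there is $t=O(\varepsilon\ln a)$ such that the set $\Omega=\{z:d(z)\le t\}$ satisfies $(m+1)\int_\Omega\mathcal Q\,dz\ge1/2$.

Let $z,z'\in\Omega$ form an angle $\theta$. Then $1-|\langle e_z|e_{z'}\rangle|^2\le4t$. The operator $z'\cdot\vec S-(s-k)$ annihilates $e_{z'}$ and has norm at most $b$. Its variance in $e_z$ is at least $(b/4)\sin^2\theta$. Therefore $\sin^2\theta\le16bt$, and $\Omega$ has measure at most $16bt$. This bounds the maximum of $\mathcal Q$ from below.

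Rotate $X$ so that $\mathcal Q$ is maximal on the quantization axis. This does not change $F$. The gradient of $\mathcal Q$ vanishes there, which means $\rho_{01}=0$. We have obtained
\begin{equation}\label{axis}
\rho_{01}=0,\qquad \rho_{00}\ge r:=\frac{c_0}{b^3\ln a},
\end{equation}
with an absolute constant $c_0>0$.

The next two subsections use the quantities
\[
g=p_1r,\qquad\zeta=b^5a^{-4/3}\ln^2a,\qquad\lambda=a^{-40b}.
\]
They satisfy $\zeta/g=O(b^7a^{-1/3}\ln^3a)=o(1)$. This is where the exponent $22$ is needed.

\subsection{Entropy of states of low level}

In this subsection $Y=\sum_{n\le2n_1}K_n\otimes Y_n$ is any unit vector whose marginal $\sigma$ on $W_j$ satisfies $\sigma_{01}=0$ and $\sigma_{00}\ge r$. Put $N=\sum_n n\sigma_{nn}$. We prove that
\begin{equation}\label{near}
F(Y)\ge h+gN/12-2\lambda .
\end{equation}
Let $\omega$ be the marginal of $\Pi Y$ on $B$, with rows and columns indexed by $i=k-u\in\{0,\dots,k\}$. Since $F(Y)\ge F(\Pi Y)$, it suffices to estimate the two entropies in (\ref{meas}) for $\Pi Y$.

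\subsubsection{Principal minors}

We have $\sigma\ge\psi\psi^\dagger$ for the vector $\psi_n=\sigma_{n0}/\sqrt{\sigma_{00}}$. Consider the coefficient matrix of $\Pi\sum\psi_nK_n$, with rows indexed by the level of $A$ and columns by $i$. It is lower triangular, with diagonal entries $\pm\sqrt{p_i\sigma_{00}}$. By the Cauchy--Binet formula, every principal minor of $\omega$ satisfies
\begin{equation}\label{minor}
\det\omega_I\ge\sigma_{00}^{|I|}\prod_{i\in I}p_i .
\end{equation}

For $I=\{0,1\}$ more is true. By (\ref{k01}),
\[
\omega_{00}=p_0+O(\varepsilon N),\qquad
\omega_{11}=p_1(1+N)+O(\varepsilon^2n_1N).
\]
In the sum $\omega_{01}=\sum_n\kappa_0(n+1)\kappa_1(n)\sigma_{n+1,n}$ the term $n=0$ vanishes. The Cauchy--Schwarz inequality gives
\[
|\omega_{01}|^2\le(1-\sigma_{00})\big(p_1N+O(\varepsilon^2n_1N)\big).
\]
Since $\varepsilon^2n_1=O(\zeta)$, we obtain
\begin{equation}\label{minor2}
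\det\omega_{\{0,1\}}\ge p_0p_1+gN/2 .
\end{equation}

\subsubsection{Entropy before the measurement}

For any positive operator, integration in each eigenvalue gives
\begin{equation}\label{G}
G(\omega):=\Tr(\omega-\omega\ln\omega)
=\int_0^\infty\Big[\ln\det(1+\omega/t)-\frac{\Tr\omega}{1+t}\Big]dt .
\end{equation}
As $H(\omega)=G(\omega)-G(\Tr\omega)$, it follows that
\[
H(\omega)=\int_0^\infty
\ln\left[1+\frac{\sum_{|I|\ge2}t^{-|I|}\det\omega_I}{1+\Tr\omega/t}\right]dt .
\]
Replacing $\Tr\omega\le1$ by $1$ can only decrease this integral.

Put $\Delta(t)=\prod_i(1+p_i/t)$. Let $I$ be a random set that contains each $i$ independently with probability $p_i/(t+p_i)$. Put $\xi=1$ if $|I|\le1$ or $I=\{0,1\}$, and $\xi=\sigma_{00}^{|I|}$ otherwise. By (\ref{minor}), (\ref{minor2}), the bound $\xi\le1$ and Jensen's inequality,
\begin{align*}
H(\omega)-h&\ge\int_0^\infty\ln\Big[\mathbb E\xi+\frac{gN}{2t^2\Delta(t)}\Big]dt\\
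&\ge\int_0^\infty\mathbb E\ln\xi\,dt
+\int_1^\infty\ln\Big[1+\frac{gN}{2t^2\Delta(t)}\Big]dt .
\end{align*}
For $t\ge1$ we have $1\le\Delta(t)\le e$. Also $gN\le1$. So the last integral is at least $gN/(4e)$.

Whenever $\xi\ne1$, the size of $I$ is at most twice the number of pairs $i<i'$ in $I$ with $i'\ge2$. The probability that $I$ contains a given such pair has integral at most
\[
\int_0^\infty\frac{p_{i'}\,dt}{(t+1)(t+p_{i'})}=O(\varepsilon^2\ln a).
\]
Moreover $\ln(1/\sigma_{00})\le N/r$. The integral of $\mathbb E\ln\xi$ is therefore at least $-O(b^2\varepsilon^2r^{-1}\ln a)N\ge-O(\zeta)N$. Thus
\begin{equation}\label{before}
H(\omega)\ge h+gN/11-O(\zeta)N .
\end{equation}

\subsubsection{Entropy after the measurement}

Measure $A$ with the bras $\pi^{-1/2}e^{-|z|^2/2}\sum_{i\le a}z^i\bra i/\sqrt{i!}$, $z\in\mathbb C$. They resolve the identity. Define
\[
K_n^\circ=\sum_{i=0}^k\kappa_i(0)\binom{n+i}{i}^{1/2}\ket{n+i,k-i}.
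\]
The outcome $z$ maps every $K_n^\circ$ to a multiple of one vector, namely
\[
v_z=\sum_i\kappa_i(0)\,z^i\ket{k-i}/\sqrt{i!}.
\]
By (\ref{low}), the total weight of the conditional states of $\Pi Y$ orthogonal to $v_z$ is at most
\[
\sum_n\sigma_{nn}\|\Pi K_n-K_n^\circ\|^2=O(\varepsilon^2n_1N).
\]
Now (\ref{fano}) with $x=\lambda$ gives $\int H(\omega_z)\,dz\le2\lambda+O(\zeta)N$. Together with (\ref{meas}) and (\ref{before}), this proves (\ref{near}).

\subsection{Separation of high levels}

Return to the minimizer $X$. The increasing function $\lambda+\sum_{n'\le n}n'\rho_{n'n'}$ of $n$ lies between $\lambda$ and $3a$. The interval $[n_1,2n_1]$ contains at least $n_1/(10b)$ disjoint blocks of $4b+1$ consecutive integers. Across one of them the logarithm of this function grows by $O(b^2\ln a/n_1)=o(1)$. Let $n_*$ be the centre of that block. Its weight $w$ satisfies
\begin{equation}\label{window}
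w:=\sum_{|n-n_*|\le2b}\rho_{nn}
\le O\Big(\frac{b^2\ln a}{n_1^2}\Big)\Big(\lambda+\sum_{n<n_*-2b}n\rho_{nn}\Big).
\end{equation}

Let $P$ project $A$ on the levels $i\le n_*$, and put $f_n=\|PK_n\|$. The vectors $PX$ and $(1-P)X$ may leave the multiplet. We compare them with
\[
X'=\sum_nf_nK_n\otimes X_n,\qquad
X''=\sum_n\sqrt{1-f_n^2}\,K_n\otimes X_n .
\]
Put $N'=\sum_nnf_n^2\rho_{nn}$. The last sum in (\ref{window}) is at most $N'$.

The vectors $PX$ and $X'$ have the same marginal on $RT$. The levels of $A$ in each $K_n$ lie in $[n-q,n+k]$. Hence $PX$ and $X'$ have the same component at every level $i$ with $|i-n_*|>b$. On the other levels each has weight at most $w$. Thus $\|\beta(PX)-\beta(X')\|_1\le2w$.

Winter's bound \cite{W} says that for states of $BT$ at trace distance $\frac12\|\cdot\|_1=x$, the conditional entropies $S(B|T)$ differ by at most
\[
2x\ln(b+1)+(1+x)\ln(1+x)-x\ln x .
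\]
By the tangent line at $x=\lambda$, this is at most $\lambda+O(b\ln a)\,x$. Apply it to the normalized states and multiply by their common trace. Since the marginals on $RT$ agree, (\ref{window}) gives
\[
|F(PX)-F(X')|\le\lambda+O(\zeta)(\lambda+N').
\]
The same holds for $(1-P)X$ and $X''$.

Let $\omega_1,\omega_2$ be the marginals of $PX$ and $(1-P)X$ on $B$. Put
\[
\omega=\omega_1+\omega_2,\qquad \chi_0=H(\omega)-H(\omega_1)-H(\omega_2)\ge0 .
\]
Apply (\ref{meas}) to the measurement $\{P,1-P\}$. Estimate $F(X')$ by (\ref{near}), which applies to $X'/\|X'\|$ because of (\ref{axis}). Estimate $F(X'')$ by the minimality of $X$. The result is
\[
F(X)\ge h\|X'\|^2+F(X)\|X''\|^2+gN'/20+\chi_0-5\lambda .
\]
Since $F(X)\le h$, we conclude that $N'\le a^2\lambda$ and $\chi_0\le5\lambda$.

Put $\delta=1-\rho_{00}$. By (\ref{leak}), $\Tr(1-\Pi)\omega\ge a^{-2b}\delta$. On the other hand, $\Tr(1-\Pi)\omega_1\le N'$ and $\Tr\omega_1\ge r\ge1/a$. We also have
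\[
\chi_0\ge\Tr\omega_1\cdot D(\omega_1/\Tr\omega_1\,\|\,\omega).
\]
Pinsker's inequality now gives $a^{-2b}\delta\le a^3\lambda+\sqrt{5a\lambda/2}$. Therefore
\begin{equation}\label{delta}
\delta\le a^{-16b}.
\end{equation}

\subsection{Entropy near a coherent state}

Put $\delta_n=\|X_n\|^2$, and $x_n=X_n/\|X_n\|$ when $X_n\ne0$. Terms with $X_n=0$ are omitted below. By (\ref{axis}), $X_0\perp X_1$. It remains to show that $\delta=0$.

\subsubsection{Bounds on the reduced operators}

Consider vectors $K_0\otimes X_0+Z$ with $Z=\sum_{n\ge1}K_n'\otimes X_n$, where the $K'_n$ are mutually orthogonal and have norm at most one. They satisfy
\[
\beta(K_0\otimes X_0+Z)\le(1+\eta)\beta(K_0\otimes X_0)+(2/\eta)\beta(Z).
\]
A positive operator on $BT$ is at most $\dim B$ times $1_B$ tensored with its marginal on $T$. Also $Q=\operatorname{diag}(Q_u)\ge\eta$. So the right side is at most
\[
Q\otimes\Big[(1+\eta)\beta(X_0)+\frac{2(a+1)}{\eta^2}\sum_{n\ge1}\beta(X_n)\Big].
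\]
By (\ref{delta}) the bracket has trace at most $1+2\eta$. It is therefore bounded by $(1+3\eta)\tilde\beta$ for some invertible state $\tilde\beta$ of $T$.

The same argument gives an invertible state $\tilde\alpha$ of $R$, for vectors supported on the levels $i\le k$ of $A$. The resulting upper bounds on the reduced operators are
\begin{equation}\label{hat}
\hat\alpha=(1+3\eta)\operatorname{diag}(p_i)\otimes\tilde\alpha,\qquad
\hat\beta=(1+3\eta)\,Q\otimes\tilde\beta .
\end{equation}
For a unit vector $y\in R\otimes T$ put
\[
\mathcal D(y)=D(\alpha(y)\|\tilde\alpha)+D(\beta(y)\|\tilde\beta).
\]
By construction, $\alpha(x_0)\le(1+3\eta)\tilde\alpha$ and $\beta(x_0)\le(1+3\eta)\tilde\beta$. Hence $\mathcal D(x_0)\le6\eta$.

\subsubsection{Two inequalities for the second system}

The first inequality holds for every unit vector $y\in R\otimes T$ and all $c,c'>0$:
\begin{equation}\label{twirl}
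-\bra y\varphi(c\,\tilde\alpha\otimes1,\ 1\otimes c'\tilde\beta)\ket y
\ge-\varphi(c,c')+E(y).
\end{equation}
To prove it, use the Schmidt bases of $y$, with weights $y_\mu$. Diagonal unitaries with opposite phases on paired basis vectors fix $y$. Averaging over them and using operator concavity of the logarithm gives, for $0\le\tau\le1$,
\[
\bra y\ln\big(\tau\tilde\alpha\otimes1+(1-\tau)1\otimes\tilde\beta\big)\ket y
\le\sum_\mu y_\mu\ln\big(\tau\tilde\alpha_{\mu\mu}+(1-\tau)\tilde\beta_{\mu\mu}\big).
\]
The arguments of the logarithms on the right sum to at most one. So the right side is at most $-E(y)$. The integral formula for $\varphi$ gives (\ref{twirl}).

The second inequality uses the orthogonality of $x_0$ and $x_1$:
\begin{equation}\label{orth}
2F(x_0)+2F(x_1)+\mathcal D(x_1)\ge1/10 .
\end{equation}
On unit vectors, $2F+\mathcal D$ is the quadratic form of $-\ln\tilde\alpha\otimes1-1\otimes\ln\tilde\beta-2\Theta$. Let $\Sigma$ be the sum of its values at $x_0$ and $x_1$. Then $\Sigma$ is twice its mean over the unit vectors $y_\theta=(x_0+e^{\mathrm i\theta}x_1)/\sqrt2$.

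Identify vectors with their coefficient matrices, and put $f=\|x_1x_0^\dagger\|_1$. This is the root fidelity of $\beta(x_0)$ and $\beta(x_1)$. The first Fourier coefficient of $\alpha(y_\theta)-\tilde\alpha$ is $x_1x_0^\dagger/2$. Pinsker's inequality and $F\ge0$ therefore give $\Sigma\ge f^2/4$. Applied at $x_0$ and $x_1$, they also give
\[
\Sigma\ge\tfrac14\|\beta(x_0)-\beta(x_1)\|_1^2\ge(1-f)^2 .
\]
Thus $\Sigma\ge1/9$. Subtracting $\mathcal D(x_0)\le6\eta$ proves (\ref{orth}).

\subsubsection{Production of entropy by the perturbation}

Write $G(X)=G(\alpha(X))=G(\beta(X))$, with $G$ from (\ref{G}). Split $X=U+V+Y$ according to the three cases in the definition of $\gamma$. Thus $U$ has $i>k$, $V$ has $i\le k<u$, and $Y$ has $i,u\le k$.

We have $\beta(X)=\beta(U)+\beta(V+Y)\le\hat\beta$ and $\alpha(V+Y)=\alpha(V)+\alpha(Y)\le\hat\alpha$. Concavity of $G$ and operator monotonicity of the logarithm give
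\begin{equation}\label{peel}
G(X)\ge G(Y)-\Tr\alpha(V)\ln\hat\alpha-\Tr\beta(U)\ln\hat\beta .
\end{equation}

Let $Y^{(n)}$ be the part of $Y$ that comes from $K_n\otimes X_n$. In particular $Y^{(0)}=K_0\otimes X_0$. Put $Y(z)=\sum_nz^nY^{(n)}$. For $|z|=1$ this vector differs from $Y$ by local unitaries. For $|z|\le1$ its reduced operators $\alpha,\beta$ are bounded by (\ref{hat}). Differentiation gives
\[
\partial_z\partial_{\bar z}\ln\det(1+\alpha/t)
=t\,\bra{\partial_zY}(t+\alpha)^{-1}\otimes(t+\beta)^{-1}\ket{\partial_zY}.
\]
Put $M_t=t\,(t+\hat\alpha)^{-1}\otimes(t+\hat\beta)^{-1}$. Then
\[
\ln\det(1+\alpha/t)-\bra{Y(z)}M_t\ket{Y(z)}
\]
is subharmonic in the unit disc. Comparing its mean on the circle with its value at the centre gives
\[
\ln\det\Big(1+\frac{\alpha(Y)}t\Big)\ge
\ln\det\Big(1+\frac{\alpha(Y^{(0)})}t\Big)+\sum_{n\ge1}\bra{Y^{(n)}}M_t\ket{Y^{(n)}} .
\]
Insert this into (\ref{G}) and use
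\[
\int_0^\infty\Big[\frac t{(t+x)(t+y)}-\frac1{1+t}\Big]dt=-\varphi(x,y).
\]
We obtain
\begin{equation}\label{disc}
G(Y)\ge G(K_0\otimes X_0)
-\sum_{n\ge1}\bra{Y^{(n)}}\varphi(\hat\alpha\otimes1,1\otimes\hat\beta)\ket{Y^{(n)}} .
\end{equation}

The operators (\ref{hat}) are diagonal in the levels. So the added terms in (\ref{peel}) and (\ref{disc}) are sums over entries $(i,u)$ with $n=i+u-k\ge1$. Each entry contributes at least
\[
\delta_nc_{n,u}^2\big[\gamma(i,u)+E(x_n)-3\eta\big].
\]
For entries of $Y$ this is (\ref{twirl}). For entries of $U$ and $V$ it is immediate, and the bracket may be increased by $D(\beta(x_n)\|\tilde\beta)$ and $D(\alpha(x_n)\|\tilde\alpha)$ respectively. By (\ref{K1}), $K_1$ has one entry of each of these two kinds, with weight at least $\nu$.

Finally, $G(X)=E(X)+1$ and
\[
G(K_0\otimes X_0)\ge(1-\delta)\big(h+E(x_0)\big)+1-\delta^2 .
\]
Subtract $\bra X\Theta\ket X=\sum_n\bra{X_n}\Theta\ket{X_n}$. Using (\ref{Gam}), $F(x_n)\ge0$ and $\delta\le\eta$, we find
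\[
F(X)-h\ge(1-\delta)F(x_0)+\delta_1F(x_1)+\nu\delta_1\mathcal D(x_1)
+p_1\sum_{n\ge2}\delta_n-4\eta\delta .
\]
By (\ref{orth}) the first three terms sum to at least $\nu\delta_1/10$. Since $p_1\ge\nu/10$,
\[
0\ge F(X)-h\ge(\nu/10-4\eta)\,\delta .
\]
The coefficient of $\delta$ is positive, so $\delta=0$. This proves $(*)$ and the theorem. \hfill$\square$

\section{Spin and qutrit entanglement}

Let $B$ be a qutrit, $s=1$. The only intermediate multiplet is $j=l$, with $p_0=l/(l+1)$ and $p_1=1/(l+1)$. Here $\Phi_A$ is the Landau--Streater channel
\[
\rho\mapsto\frac{L_x\rho L_x+L_y\rho L_y+L_z\rho L_z}{l(l+1)},
\]
whose least output entropy for one use was found in \cite{FK}. For all $l\ge C$, the theorem shows that the invariant state of this multiplet has entanglement cost
\[
h=\ln(l+1)-\frac l{l+1}\ln l ,
\]
and that the channel has classical capacity $\ln(2l+1)-h$.

\paragraph{The multiplet $j=l+s-1$.}
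For one copy of this multiplet the least entropy is $h$ for all $l\ge s\ge1/2$. Realize $A$ and $B$ as symmetric subspaces of $a$ and $b$ qubits. Exchange the qubits of $B$ with $b$ qubits of $A$, and let $O$ be the compression of this unitary to $A\otimes B$. It is a Hermitian contraction that commutes with rotations.

On a product vector, the mean of $O$ is the overlap of two density matrices, so it is nonnegative. From $\bra{0,1}O\ket{0,1}=0$ and $\bra{0,1}O\ket{1,0}=\sqrt{b/a}$, evaluation on $K_0$ gives $O=-b/a$ on $W_{l+s-1}$.

If a product unit vector has weight $x$ in this multiplet, then $0\le-xb/a+1-x$. Thus no Schmidt weight in the multiplet exceeds $l/(l+s)$. Every Schmidt spectrum is therefore majorized by that of $K_0$, which is $(l,s)/(l+s)$.

\paragraph{Comparable spins.}
The theorem cannot hold for all spins. For $l=s=3/2$ and $j=1$, the coherent spectrum is $(3,4,3)/10$, with entropy about $1.089$. The vector $\ket{1,0}$ has spectrum $(9,1,1,9)/20$, with entropy about $1.018$. The exact range of validity of (\ref{main}) remains open.

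\section{Summary}

For $l\ge Cs^{22}$ the following hold in every multiplet.
\begin{itemize}
\item The least entropy of a subsystem is the number $h$ in (\ref{h}). In the intermediate multiplets only coherent vectors attain it.
\item No correlation with a second system lowers this contribution. The invariant state has entanglement cost exactly $h$.
\item The two associated channels have strongly additive Holevo information, and their classical capacities are $\ln(2l+1)-h$ and $\ln(2s+1)-h$.
\end{itemize}

\end{document}
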